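\documentclass[a4paper]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{tikz}
\usepackage[boxed,linesnumbered]{algorithm2e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}{\textsc{Heads}\xspace}
\newcommand{\TSP}{\ensuremath{\beta\mbox{-TSP}}\xspace}
\newcommand{\opt}{\mathrm{opt}}

\title{A Short Proof of M\"omke's Bound for the Traveling Salesman Problem
    with Relaxed Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    An instance of \TSP, where $\beta \ge 1$, is a complete graph whose
    non-negative edge weights satisfy $c(u,w) \le \beta(c(u,v)+c(v,w))$ for all
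    vertices $u,v,w$. We give a short proof of M\"omke's theorem that this
    problem can be approximated within $3\beta/4+3\beta^2/4$ in polynomial time.
    We orient the Eulerian graph of Christofides' algorithm, pad it with loops,
    and list the head of every second arc of a suitable Eulerian tour. The proof
    needs no degree-bounded trees, $b$-matchings, or cactus graphs. It also
    turns every $\alpha$-approximation algorithm for metric TSP into an
    $\alpha(\beta+\beta^2)/2$-approximation algorithm for \TSP.
\end{abstract}

\section{Introduction}\label{sec:intro}

The traveling salesman problem (TSP) asks for a lightest Hamiltonian tour in a
complete graph with edge weights. If the weights are metric, it is enough to find
a light closed walk through all vertices, because repeated visits can be skipped
for free. This is how Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78}
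obtained the approximation ratio $1.5$. Karlin, Klein, and Oveis
Gharan~\cite{KKO23} showed that, for some constant $\varepsilon>0$, even
$1.5-\varepsilon$ can be achieved in deterministic polynomial time.

This paper concerns the problem \TSP, in which skipping a vertex may cost a factor
$\beta \ge 1$. Its input is a complete graph $G$ on a vertex set $V$ with weights
$c\colon E(G)\to\mathbb{Q}_{\ge 0}$ such that
\begin{equation}\label{eq:relaxed}
    c(u,w)\le\beta\bigl(c(u,v)+c(v,w)\bigr)\qquad\text{for all } u,v,w\in V.
\end{equation}
Metric TSP is the case $\beta=1$. (For the range $\beta<1$, see the recent work of
Liu, Spalding-Jamieson, and Zheng~\cite{LSZ26}.) The factors multiply when
consecutive visits are skipped, so the difficulty is to choose the walk and the
visits to keep.

Andreae and Bandelt~\cite{AB95} reached the ratio $1.5\beta^2+0.5\beta$ by means
of Sekanina's Hamiltonian cycle in the cube of a tree~\cite{Sek60}, and
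Andreae~\cite{And01} refined this approach to $\beta+\beta^2$. B\"ockenhauer et
al.~\cite{BHKSU02} replaced the matching edges in Christofides' algorithm by
shortest paths, which led to $1.5\beta^2$. Bender and Chekuri~\cite{BC00} used the
square of a two-connected subgraph to get $4\beta$. Finally,
M\"omke~\cite{Mom15} proved the ratio $3\beta/4+3\beta^2/4$, which is the smallest
of these for $1<\beta<13/3$.

\subsection{Results and Overview of Techniques}

We give a new proof of the main result of~\cite{Mom15}.
\begin{theorem}[M\"omke]\label{thm:main}
    For every $\beta\ge1$, \TSP can be approximated within a factor of
    $3\beta/4+3\beta^2/4$ in polynomial time.
\end{theorem}

The only earlier proof we know of is the original one. It first computes an
Eulerian graph of maximum degree four, using the degree-bounded matroid algorithm
of Kir\'aly, Lau, and Singh~\cite{KLS12} and $b$-matchings with parity
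constraints. It then transforms this graph into a cactus with a hierarchy of
blocks, reorients each block according to its weights, and tracks the edges
through two rounds of shortcuts.

Our starting point is that only the \emph{in-degrees} have to be bounded. This
comes for free, since the Eulerian graph is a union of two forests. After adding
loops, each vertex is the head of exactly two arcs. We find an Eulerian tour on
which one of these two arcs has an odd position and the other an even position.
The heads of the odd arcs then form a Hamiltonian tour, and so do the heads of the
even arcs. In the two tours together, each arc is charged once with $\beta$ and
once with $\beta^2$.

Several ingredients are taken from earlier work. A tree plus a forest is also the
starting point of B\"ockenhauer et al.~\cite{BHKSU02}. From M\"omke~\cite{Mom15}
we take the idea of orienting the graph and pairing arcs with a common tail, as
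well as the aim of paying $\beta^2$ for only half of the weight. The closed trails
with which Claim~\ref{claim:euler} begins generalize his initial collection of
cycles. We splice them as Hierholzer~\cite{Hie73} does, preserving parities much as
in Kotzig's theorem on alternating Eulerian tours~\cite{Kot68}.

Without the degree bound, the argument applies to every spanning Eulerian graph.
This has the following consequence.
\begin{corollary}\label{cor:transfer}
    If metric TSP has a polynomial time $\alpha$-approximation algorithm, then
    \TSP has a polynomial time $\alpha(\beta+\beta^2)/2$-approximation algorithm.
\end{corollary}
With $\alpha=1.5-\varepsilon$ from~\cite{KKO23}, this ratio is slightly below that
of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Let $n=|V|\ge3$ and let $\opt$ be the weight of an optimal Hamiltonian tour in
$G$. We set $c(v,v)=0$. Since $\beta\ge1$ and $c\ge0$,
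inequality~\eqref{eq:relaxed} then holds even if some of $u,v,w$ coincide.

The graphs we construct may have parallel edges and loops. A loop adds two to the
degree of its vertex, and two parallel edges form a cycle. We write $c(F)$ for the
total weight of a graph or a set of edges $F$, and $T+J$ for the union of $T$ and
$J$ in which common edges appear twice. If all degrees of a graph are even, we can
partition its edges into cycles by removing one cycle after another.

An \emph{arc} $a=(u,v)$ is an oriented edge with tail $t(a)=u$, head $h(a)=v$, and
weight $c(a)=c(u,v)$. A \emph{closed trail} is a closed walk that uses no arc
twice, and it is an \emph{Eulerian tour} if it uses all arcs. Throughout the
paper, \emph{trails may traverse arcs in either direction}.

For $U\subseteq V$, a \emph{$U$-join} is a subgraph of $G$ whose vertices of odd
degree are exactly those in $U$. Apart from the computation of minimum spanning
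trees, the proof of Theorem~\ref{thm:main} relies only on the following classical
result. Its algorithm is the matching step of Christofides' algorithm, run on
shortest path distances.
\begin{theorem}[Edmonds, Johnson \cite{EJ73}]\label{thm:join}
    Given a connected graph with non-negative edge weights and a vertex set $U$ of
    even size, a $U$-join of minimum weight can be computed in polynomial time.
\end{theorem}

\section{The Algorithm \alg}\label{sec:alg}

We begin with the standard estimate behind Christofides' algorithm. It does not
depend on any triangle inequality.

\begin{theorem}\label{thm:eul}
    In polynomial time we can compute a spanning tree $T$ and a forest $J$ in $G$
    such that all degrees of $T+J$ are even and $c(T+J)\le1.5\cdot\opt$.
\end{theorem}
\begin{proof}
    Let $T$ be a minimum spanning tree, so $c(T)\le\opt$. The set $U$ of its
    vertices of odd degree is non-empty and has even size. It cuts an optimal tour
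    into $|U|$ paths, and taking these alternately partitions the tour into two
    $U$-joins. Hence Theorem~\ref{thm:join} yields a $U$-join $J$ with
    $c(J)\le\opt/2$. Deleting the edges of a cycle from $J$ changes no parities
    and does not increase the weight. We do so until $J$ is a forest.
\end{proof}

The algorithm uses one further notion.
\begin{definition}[Balanced trail]\label{def:balanced}
    A closed trail with arcs $a_1,\dots,a_k$, in this order, is \emph{balanced} if
    $k$ is even and each vertex occurs equally often in the two lists
    $h(a_1),h(a_3),\dots,h(a_{k-1})$ and $h(a_2),h(a_4),\dots,h(a_k)$.
\end{definition}
This property does not depend on where the trail starts, since moving the start
only rotates the two lists and possibly exchanges them.
Fig.~\ref{fig:example} illustrates the algorithm.

\begin{algorithm}[ht]
  \TitleOfAlgo{\alg}
  \SetAlgoNoLine
  \SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
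  \Input{A complete graph $G$ with weights $c$ satisfying \eqref{eq:relaxed}.}
  \Output{A Hamiltonian tour.}
  Compute $T$ and $J$ as in Theorem~\ref{thm:eul}\;
  Root $T$ and each tree of $J$ arbitrarily, and orient their edges away from the
  roots\;
  Add loops to $T+J$ until each vertex is the head of exactly two arcs. Call the
  result $D=(V,A)$\;
  Find a balanced Eulerian tour $W=(a_1,\dots,a_{2n})$ of $D$\;
  Return the lighter of $K_1=(h(a_1),h(a_3),\dots,h(a_{2n-1}))$ and
  $K_2=(h(a_2),h(a_4),\dots,h(a_{2n}))$.
\end{algorithm}

\newcommand{\exvertices}{%
  \node[vx] (v1) at (1.5,3) {1};
  \node[vx] (v2) at (0.1,1.7) {2};
  \node[vx] (v3) at (0,0) {3};
  \node[vx] (v4) at (2.9,1.7) {4};
  \node[vx] (v5) at (2,0) {5};
  \node[vx] (v6) at (3.8,0) {6};}
\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.9,>=latex,font=\small,
      vx/.style={circle,draw,inner sep=1.5pt},lb/.style={inner sep=2pt}]
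    \begin{scope}
      \exvertices
      \draw[->,dotted,thick] (v1) to[out=160,in=105,looseness=10]
          node[lb,left]{$a_1$} (v1);
      \draw[->,dotted,thick] (v1) to[out=75,in=20,looseness=10]
          node[lb,right]{$a_2$} (v1);
      \draw[->] (v1) to[bend right=20] node[lb,above left]{$a_3$} (v2);
      \draw[->] (v2) to[bend right=20] node[lb,left]{$a_4$} (v3);
      \draw[->,dashed] (v2) to[bend left=20] node[lb,right]{$a_5$} (v3);
      \draw[->,dashed] (v1) to[bend left=20] node[lb,below right]{$a_6$} (v2);
      \draw[->] (v1) to[bend right=20] node[lb,below left]{$a_7$} (v4);
      \draw[->] (v4) -- node[lb,left]{$a_8$} (v5);
      \draw[->,dotted,thick] (v5) to[out=240,in=185,looseness=10]
          node[lb,left]{$a_9$} (v5);
      \draw[->] (v5) -- node[lb,below]{$a_{10}$} (v6);
      \draw[->,dashed] (v4) -- node[lb,right]{$a_{11}$} (v6);
      \draw[->,dashed] (v1) to[bend left=20] node[lb,above right]{$a_{12}$} (v4);
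      \node at (1.9,-1.1) {(a)};
    \end{scope}
    \begin{scope}[xshift=5.6cm]
      \exvertices
      \draw (v1)--(v2)--(v3)--(v4)--(v5)--(v6);
      \draw (v6) to[bend right=55] (v1);
      \node at (1.9,-1.1) {(b)};
    \end{scope}
    \begin{scope}[xshift=11.2cm]
      \exvertices
      \draw (v1)--(v3)--(v2)--(v5)--(v6)--(v4)--(v1);
      \node at (1.9,-1.1) {(c)};
    \end{scope}
  \end{tikzpicture}
  \caption{(a) A graph $D$ made of $T$ (solid), $J$ (dashed), and loops (dotted).
    The arcs are numbered along a balanced Eulerian tour, and their heads are
    $1,1,2,3,3,2,4,5,5,6,6,4$. (b)~The tour $K_1$. (c)~The tour $K_2$.}
  \label{fig:example}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

After line~2, each vertex is the head of at most one arc of $T$ and at most one arc
of $J$, so line~3 is well defined. Loops have weight zero and keep the degrees
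even. Thus $D$ is connected, $c(A)=c(T+J)$, all in-degrees are two, and all
out-degrees are even. In particular, $|A|=2n$.

\begin{claim}\label{claim:euler}
    A balanced Eulerian tour of $D$ exists and can be found in polynomial time.
\end{claim}
\begin{proof}
    Split each vertex $v$ into $v^{\mathrm{out}}$ and $v^{\mathrm{in}}$, turning
    each arc $(u,v)$ into an edge $\{u^{\mathrm{out}},v^{\mathrm{in}}\}$. The
    resulting graph is bipartite and has even degrees, so we can partition its
    edges into cycles of even length. A cycle through $v^{\mathrm{in}}$ uses the
    two edges at $v^{\mathrm{in}}$ consecutively, one in an odd and one in an even
    position. Read in $D$, the cycles therefore partition $A$ into balanced closed
    trails.

    As long as there is more than one trail, two of them share a vertex, because
    $D$ is connected. Start both at this vertex and traverse one after the other.
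    The first has even length, so all positions keep their parity and the combined
    trail is balanced. After fewer than $n$ such steps a single trail remains.
\end{proof}

Hence \alg runs in polynomial time. Each vertex is the head of exactly two arcs
and $W$ is balanced, so each vertex occurs exactly once in $K_1$ and exactly once
in $K_2$. Both are therefore Hamiltonian tours. It remains to bound their weight.

\begin{claim}\label{claim:weight}
    $c(K_1)+c(K_2)\le(\beta+\beta^2)\,c(A)$.
\end{claim}
\begin{proof}
    We regard the tail and the head of an arc as two different ends, also for a
    loop. On $W$, each arc $a$ meets one of its two neighboring arcs at its tail
    and the other at its head. Let $x_a$ be the head of the former neighbor and
    $y_a$ the head of the latter. For $a=a_i$ these are $h(a_{i-1})$ and
    $h(a_{i+1})$ in some order, with indices modulo $2n$. Consequently,
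    \[
        c(K_1)+c(K_2)=\sum_{a\in A}c(x_a,y_a).
    \]

    Let $S$ be the set of arcs whose tail meets another tail on $W$. Then
    \begin{equation}\label{eq:count}
        \sum_{a\in S}c(x_a,t(a))=c(S)
        \qquad\text{and}\qquad
        \sum_{a\in A}c(h(a),y_a)=c(A\setminus S).
    \end{equation}
    Indeed, $S$ consists of disjoint pairs of arcs that meet tail to tail, and in
    the first sum each arc contributes the weight of its partner. In the second
    sum, $a$ contributes zero if its head meets a head, and $c(b)$ if its head
    meets the tail of an arc $b$. The arcs $b$ that arise in this way are those of
    $A\setminus S$, each exactly once.

    If $a\notin S$, then $x_a=t(a)$, and we apply \eqref{eq:relaxed} with middle
    vertex $h(a)$. If $a\in S$, we apply it first with middle vertex $t(a)$, and
    then to $c(t(a),y_a)$ with middle vertex $h(a)$. This gives
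    \begin{align*}
        c(x_a,y_a)&\le\beta\,c(a)+\beta\,c(h(a),y_a)
            &&\text{for } a\in A\setminus S,\\
        c(x_a,y_a)&\le\beta\,c(x_a,t(a))+\beta^2c(a)+\beta^2c(h(a),y_a)
            &&\text{for } a\in S.
    \end{align*}
    Summing over all arcs and using $\beta\le\beta^2$ and \eqref{eq:count}, we
    obtain
    \[
        \sum_{a\in A}c(x_a,y_a)
        \le\beta\,c(A\setminus S)+\beta\,c(S)+\beta^2c(S)+\beta^2c(A\setminus S)
        =(\beta+\beta^2)\,c(A).\qedhere
    \]
\end{proof}

By Claim~\ref{claim:weight}, the returned tour has weight
\begin{equation}\label{eq:final}
    \min\{c(K_1),c(K_2)\}\le\frac{\beta+\beta^2}{2}\,c(T+J).
\end{equation}
By Theorem~\ref{thm:eul}, this is at most $(3\beta/4+3\beta^2/4)\cdot\opt$.\qed

\subsection{Proof of Corollary~\ref{cor:transfer}}

The shortest path distances of $G$ form an instance of metric TSP whose optimum is
at most $\opt$. We run the $\alpha$-approximation algorithm on it and replace each
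edge of the resulting tour by a shortest path in $G$. This gives a connected graph
$H$ on $V$ with even degrees and $c(H)\le\alpha\cdot\opt$. Let $T$ be a spanning
tree of $H$. From the other edges of $H$, delete cycles until a forest $J$ remains.
Then $T+J$ has even degrees and weight at most $\alpha\cdot\opt$.

We use this pair in line~1 of \alg. The proof of \eqref{eq:final} only requires
that $T$ is a spanning tree, $J$ is a forest, and $T+J$ has even degrees. The
returned tour thus has weight at most $\frac{\beta+\beta^2}{2}\,\alpha\cdot\opt$.\qed

\section{Conclusion}\label{sec:conclusion}

Any connected spanning graph with even degrees can be converted into a Hamiltonian
tour at the loss of a factor $(\beta+\beta^2)/2$. The conversion does not need to
know $\beta$, and it consults the weights only when it compares the two tours at
the end. For the graph of Christofides' algorithm it gives M\"omke's ratio. If $J$
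is a second copy of a minimum spanning tree $T$, then \eqref{eq:final} gives
Andreae's ratio $\beta+\beta^2$, so the two results have a common proof.

M\"omke~\cite{Mom15} conjectured that the ratio $1.5\beta$ is achievable in
polynomial time. Our argument does not settle this: an edge of $K_1$ or $K_2$ may
still replace three arcs, and two of them are then charged with $\beta^2$.

\end{document}
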